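\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\KK}{\mathcal{K}_2}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Ramification indices of number fields unramified away from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones proved that a number field of degree $n>8$ unramified outside $\{2,\infty\}$ has $n\ge16$. We prove that such a field has a single $2$-adic completion of degree at least $16$, and that some ramification index is divisible by $16$ unless $n$ is $24$, $32$ or $40$. Both statements are unconditional, and $16$ is best possible. The three exceptions disappear if Dedekind zeta functions have no zeros with real part greater than $7/8$. Under GRH we also show that, apart from Harbater's field of degree $17$, a primitive field of this kind with $n\le31$ has Galois group $A_n$ or $S_n$.
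\end{abstract}

\maketitle

Write $\KK$ for the set of number fields in which no odd prime ramifies. It is closed under subfields, composita and Galois closures. Call a field a \emph{$2$-tower} if it is reached from $\Q$ by successive quadratic extensions, or equivalently if its Galois closure has $2$-power degree.

Work of several authors \cite{marksaitis,tate,harbater,brueggeman,lesseni} shows that the fields in $\KK$ of degree at most $8$ are $2$-towers. Jones \cite{jones} proved that there are none of degree $9$ through $15$. His interval cannot be lengthened. There are $2$-towers of degree $16$, and Harbater \cite{harbater} found that $\KK$ contains a unique Galois field $H$ with group $C_{17}\rtimes C_{16}$. Its subfields of degree $17$ have ramification indices $16$ and $1$. Later work excluded more simple groups \cite{jones-simple} and produced a nonsolvable field in $\KK$ \cite{dembele}.

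Here we show that the gap between $8$ and $16$ is a local one. In Theorem~\ref{main} the global degree is arbitrary, and the lower bound $16$ applies to a local degree or to a ramification index. The cases $n\le 15$ are Jones's theorem, which we use, and the case of Galois fields is due to Harbater \cite[Theorem 2.23]{harbater}. Odlyzko's bounds, applied to the field itself, settle $n\ge88$ at once, so the work lies in the degrees between. Section~\ref{sec:grh} treats primitive fields of degree less than $32$ under the generalized Riemann hypothesis (GRH). We do not decide whether $A_n$ or $S_n$ occurs for any $n\ge16$.

Like Tate and Jones, we compare upper and lower bounds for a discriminant. Jones makes the comparison in the Galois closure. Once there are two octic completions, the upper bound there exceeds the limit $4\pi e^\gamma$ of Odlyzko's unconditional bounds. We use auxiliary fields of moderate degree instead: composita with small $2$-towers, and resolvent fields. Their ramification is controlled by counting orbits. A key point is that the largest possible slope always comes from one fixed character (Lemma~\ref{rigid}). Adjoining a known field before applying a discriminant bound is a familiar step, as in \cite{schoof}, and so is keeping the contribution of small primes \cite{poitou,bd}.

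To treat the degrees $24$, $32$ and $40$ fully we need the following weak form of GRH.
\begin{equation}\tag{Z}
\text{No Dedekind zeta function has a zero with real part greater than $7/8$.}
\end{equation}
The preprint \cite{openai} gives this half-plane for finite-order Hecke $L$-functions over $\Q(\sqrt{-3})$. Zero-free half-planes over all number fields are announced by Liu \cite{liu}, who also reports the boundary $31/32$ due to Cureton and Thorner. Any such theorem with boundary at most $7/8$ makes all of Theorem~\ref{main} unconditional. We do not rely on these preprints, and keep (Z) as a hypothesis where it is used.

For a number field $M$, let $D_M$ be the absolute value of its discriminant, $g(M)$ the number of its primes above $2$, and $X(M)$ the set of its embeddings in $\Qbar$. We fix $\Qbar\subset\Qbar_2$, and define $X(F)$ in the same way for finite extensions $F$ of $\Q_2$. Ramification indices $e$ and residue degrees $f$ always refer to the prime $2$. The dihedral group of order $2n$ is $D_n$.

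\section{Local fields}\label{sec:local}

\subsection{Orbits and discriminants}
Let $\Gamma=\Gal(\Qbar_2/\Q_2)$. Its ramification groups $\Gamma^s$ are numbered as in \cite{jones}, that is, shifted by $1$ from the upper numbering of \cite{serre}. Thus $\Gamma^s$ is the inertia group $I$ for $0<s\le1$, and it lies in the wild inertia group $P$ for $s>1$. It fixes $\zeta_{2^l}$ for $s>l$. On a finite set, $\Gamma^{s+}$ means $\Gamma^{s+\epsilon}$ for small $\epsilon>0$.

A \emph{wild orbit} is an orbit of $P$. A prime of $M$ with $e=2^jt$ and $t$ odd accounts for $tf$ wild orbits in $X(M)$, each of size $2^j$.

Let $M$ have degree $N$, and let $o_M(s)$ be the number of orbits of $\Gamma^s$ on $X(M)$. The discriminant is the Artin conductor of the permutation representation, so
\begin{equation}\label{cond}
\ord_2D_M=\int_0^\infty (N-o_M(s))\,ds .
\end{equation}
The same formula holds for local fields. It is convenient to work with
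\begin{equation}\label{bdef}
b(M):=\ord_2D_M+\sum_{\p\mid2}f_\p=N+\int_1^\infty(N-o_M(s))\,ds .
\end{equation}
This is a sum of contributions from the wild orbits. If $\Gamma^{5+}$ acts trivially, then $b(M)=5N-\int_1^5o_M(s)\,ds$.

For a finite extension $F/\Q_2$, put $\delta(F)=\ord_2(D_F)/[F:\Q_2]$ and $\mu(F)=\delta(F)+1/e$. Both lie in $\frac1e\mathbf Z$. The orbits of $\Gamma^s$ on $X(F)$ have a common size $\ell(s)$, and
\[
\delta(F)=\int_0^\infty\Bigl(1-\frac1{\ell(s)}\Bigr)ds,\qquad
\mu(F)=1+\int_1^\infty\Bigl(1-\frac1{\ell(s)}\Bigr)ds .
\]
The \emph{largest slope} $\sigma(F)$ is the least $s\ge0$ such that $\Gamma^{s+}$ acts trivially on $X(F)$.

\subsection{Bounds for the largest slope}
The first two lemmas are variants of the bounds in \cite[\S1.3]{jones}.

\begin{lemma}\label{step}
Let $E/\Q_2$ be finite and $F=E(\sqrt a)$. Then
\[
\mu(F)\le\mu(E)+1,\qquad \sigma(F)\le\max(\sigma(E),\mu(E)+2).
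\]
The first inequality is strict unless $a$ has odd valuation in $E$. If $a$ is a unit, both inequalities hold with $\delta$ in place of $\mu$.
\end{lemma}

\begin{proof}
We may assume that $F/E$ is ramified. Let $\nu$ be its discriminant exponent and $e$ the ramification index of $E$. Then $\nu=2e+1$ if $a$ has odd valuation, and $\nu\le2e$ otherwise. Also
\[
\delta(F)=\delta(E)+\frac{\nu}{2e},\qquad \mu(F)=\mu(E)+\frac{\nu-1}{2e}.
\]
Suppose $\sigma(F)>\sigma(E)$. For $s$ just below $\sigma(F)$, the orbits of $\Gamma^s$ on $X(F)$ are the fibers over $X(E)$. Hence $o_F(s)=o_E(s)$ for all $s<\sigma(F)$. Now \eqref{cond} gives $\sigma(F)=2\delta(F)-\delta(E)=\delta(E)+\nu/e$. All the assertions follow.
\end{proof}

\begin{lemma}\label{index}
An open subgroup of index $2^j$ in $P$ contains $\Gamma^s$ for $s>j+2$. If $0\le i\le j$ and $s>i+2$, the orbits of $\Gamma^s$ inside a wild orbit of size $2^j$ have size at most $2^{j-i}$.
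\end{lemma}

\begin{proof}
Since $P$ is a pro-$2$ group, the subgroup is $P\cap\Gal(\Qbar_2/F)$, where $F$ is reached from a finite tame extension of $\Q_2$ by $j$ quadratic steps. A tame field has $\mu=1$ and $\sigma\le1$. So $\mu(F)\le j+1$ and $\sigma(F)\le j+2$ by Lemma~\ref{step}. For the second claim, enlarge a point stabilizer to a subgroup of index $2^i$.
\end{proof}

Near the extreme slope $j+2$, different fields cannot ramify independently.

\begin{lemma}\label{rigid}
Let $t$ be odd, $j\ge1$ and $s>j+2-2^{1-j}/t$. Let $I_t$ be the subgroup of index $t$ in $I$ containing $P$, and let $\Delta$ be the stabilizer in $\Gamma^s$ of a $2^j$-th root of $2$. Then $[\Gamma^s:\Delta]\le2$, and $\Delta$ acts trivially on every transitive $I_t$-set of size $2^j$ on which $I_t$ acts through a $2$-group.
\end{lemma}

\begin{proof}
As $s>j+1$, Lemma~\ref{index} gives the bound on the index. A point stabilizer in such a set is cut out by a tower $E_0\subset\dots\subset E_j$ of ramified quadratic extensions, with $E_0$ finite and unramified over $\Q_2(2^{1/t})$. We show by induction on $i<j$ that $\Delta$ fixes every $2^{j-i}$-th root $x$ of every $a\in E_i^\times$. The case $i=j-1$ proves the lemma.

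The field $E_i$ has $e=2^it$, $\mu(E_i)\le i+1$ and $\sigma(E_i)\le j+1$. Applying Lemma~\ref{step} repeatedly,
\[
\sigma(E_i(x))\le\max\bigl(j+1,\ \mu(E_i)+j-i+1\bigr),
\]
and $\mu$ may be replaced by $\delta$ if $a$ is a unit. So if $a$ is a unit, or if $\mu(E_i)<i+1$, then $\sigma(E_i(x))\le j+2-1/e<s$ and $x$ is fixed.

It remains to treat one uniformizer $a$ when $\mu(E_i)=i+1$. For $i=0$ take $a=2^{1/t}$. Then $\Delta$ fixes $x^t$ and $x^{2^j}$, and so fixes $x$. For $i>0$, Lemma~\ref{step} shows that $E_i=E_{i-1}(\sqrt\pi)$ for a uniformizer $\pi$ of $E_{i-1}$. Take $a=\sqrt\pi$ and apply the inductive hypothesis to $\pi$.
\end{proof}

Call a wild orbit of size $8$ \emph{octic}. We can divide it, compatibly with the action of $P$, into two \emph{halves} of size $4$, and each half into two \emph{couples} of size $2$. Call the orbit \emph{deep} if $\Gamma^{9/2+}$ acts nontrivially on it.

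\begin{prop}\label{octic}
Let $K$ be a number field whose wild orbits have size at most $8$, and let $O\subseteq X(K)$ be an octic orbit.
\begin{enumerate}
\item $\Gamma^{3+}$ preserves each half of $O$ and permutes the four couples evenly.
\item $\Gamma^{4+}$ preserves each couple and acts evenly on each half.
\item If $O$ is deep, its halves are the orbits of $\Gamma^{3+}$ and its couples are the orbits of $\Gamma^{4+}$. In particular, its stabilizer in $\Gamma$ acts on it through a $2$-group.
\item If all octic orbits belong to primes with $e=8t$, then for $s>5-1/(4t)$ the group $\Gamma^s$ acts on $X(K)$ through a group of order at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) apply Lemma~\ref{index} to subgroups of index at most $2$ and at most $4$.

In (3), the orbits of $\Gamma^{4+}$ on $O$ have equal size, so they are the couples. Suppose these were also the orbits of $\Gamma^{3+}$. Then the completion $F$ belonging to $O$ would have a subfield $E$ of index $2$ with $\sigma(E)\le3$ and wild orbits of size $4$. This gives $\mu(E)\le1+2\cdot\frac34=\frac52$, and so $\sigma(F)\le\frac92$, a contradiction. The last claim of (3) follows because the $\Gamma^s$ are normal in $\Gamma$.

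In (4), only deep orbits are moved, and Lemma~\ref{rigid} with $j=3$ applies to these.
\end{proof}

\subsection{Composita}
In this subsection $K$ is a number field whose wild orbits have size at most $8$.

\begin{prop}\label{cyclo}
Let $\zeta$ be a root of unity of least $2$-power order not in $K$. The points of $X(K(\zeta))$ above a wild orbit of size $1$, $2$, $4$, $8$ contribute at most $3$, $9$, $25$, $65$ respectively to $b(K(\zeta))$. If $\zeta_{16}\notin K$ and $\Gamma^{4+}$ acts trivially on the orbit, then $65$ may be replaced by $57$.
\end{prop}

\begin{proof}
Let the orbit have size $2^j$, and let $s>l$ with $1\le l\le j+2$. We claim that the $\Gamma^s$-orbits above it have size at most $2^{j+2-l}$. If $\zeta_{2^l}\notin K$, then $\Gamma^s$ fixes $\zeta$ and Lemma~\ref{index} applies. If $\zeta_{2^l}\in K$, then $P$ is transitive on the $2^{l-1}$ conjugates of $\zeta_{2^l}$, while $\Gamma^s$ fixes them. So the $\Gamma^s$-orbits in $X(K)$ have size at most $2^{j+1-l}$, and the claim again follows.

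The contribution is therefore at most
\[
2^{j+1}+\sum_{l=1}^{j+1}(2^{j+1}-2^{l-1})=(j+1)2^{j+1}+1 .
\]
Under the extra hypothesis the term $l=4$ is absent.
\end{proof}

Next let $Z=\Q\bigl(\zeta_8,\sqrt{1+\sqrt2}\bigr)\in\KK$. It is Galois with group $D_4$, and totally ramified at $2$. By Lemma~\ref{step}, the image of $\Gamma^s$ in $\Gal(Z/\Q)$ has order at most $z(s)$, where $z(s)=8,4,2,1$ on $(1,2]$, $(2,3]$, $(3,\frac72]$, $(\frac72,\infty)$ respectively.

\begin{prop}\label{dihedral}
Let $d=[K\cap Z:\Q]$. Then $d$ divides the size $2^j$ of each wild orbit of $K$, and the points above that orbit contribute at most the following to $b(KZ)$.
\[
\begin{array}{c|cccc}
 &2^j=1&2&4&8\\ \hline
d=1&23&49&113&273\\
d=2& &23&55&135\\
d=4& & &23&63\\
d=8& & & &23
\end{array}
\]
For an orbit belonging to a prime with $e=8$, the entry $273$ may be replaced by $271$.
\end{prop}

\begin{proof}
The set $X(KZ)$ is the fiber product of $X(K)$ and $X(Z)$ over $X(K\cap Z)$, and $P$ is transitive on $X(K\cap Z)$. So $d\mid 2^j$, and there are $2^{j+3}/d$ points above the orbit. The $\Gamma^s$-orbits on them have size at most $z(s)\min(2^j/d,x(s))$, where $x(s)$ is the bound of Lemma~\ref{index}. Now use \eqref{bdef}.

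For example, take $d=1$ and $j=3$. On the intervals with endpoints $1,2,3,\frac72,4,5$ there are at least $1,2,8,16,32$ orbits, giving $320-47=273$.

Suppose also that $e=8$. If the orbit is deep, Lemma~\ref{rigid} with $j=t=1$ shows that an element of $\Gamma^{2+}$ fixing $\sqrt2$ preserves the halves. So there are at least $4$ orbits on $(2,3]$. If it is not deep, there are $64$ orbits on $(\frac92,5]$. Either way the bound drops by at least $2$.
\end{proof}

\section{Number fields of arbitrary degree}\label{sec:global}

Sections~\ref{sec:reduce}--\ref{sec:24} establish our main result.

\begin{thm}\label{main}
Let $K$ be a number field of degree $n>8$ which is unramified away from $2$.
\begin{enumerate}
\item[(a)] Some prime of $K$ above $2$ has $ef\ge16$.
\item[(b)] If $n\notin\{24,32,40\}$, some prime of $K$ above $2$ has $16\mid e$.
\item[(c)] If \textup{(Z)} holds, the conclusion of \textup{(b)} holds for every $n>8$.
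\end{enumerate}
\end{thm}

Two facts are used throughout.
\begin{enumerate}
\item[(F1)] A field in $\KK$ of degree at most $15$ is a $2$-tower \cite[\S2]{jones}.
\item[(F2)] A $2$-tower in $\KK$ is totally ramified at $2$.
\end{enumerate}
For (F2), a proper inertia subgroup of a $2$-group would lie in a subgroup of index $2$, giving a quadratic field unramified at every prime. We also use the lists of primitive groups of small degree \cite{sims,dm}.

\subsection{Lower bounds for discriminants}
Let $M\in\KK$ have degree $N$ and $r_1$ real places. Suppose that the nontrivial zeros of its zeta function lie within distance $a$ of the critical line. Let $\phi$ be even, nonnegative and positive definite, with $\phi(0)=1$, and put $\Phi(x)=\phi(x)/\cosh ax$. The function $\cosh cx/\cosh ax$ is positive definite for $|c|\le a$, so the zeros contribute nonnegatively to Weil's explicit formula for $\Phi$. For the functions used below, that formula \cite{poitou,odlyzko} gives
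\begin{equation}\label{weil}
\ord_2D_M\ge\alpha N+\beta r_1-\varepsilon+\sum_{\p\mid2}w(f_\p),
\end{equation}
where
\begin{align*}
\alpha\log2&=\gamma+\log8\pi-\int_0^\infty\frac{1-\Phi(x)}{2\sinh(x/2)}\,dx,&
\beta\log2&=\int_0^\infty\frac{\Phi(x)\,dx}{2\cosh(x/2)},\\
\varepsilon\log2&=4\int_0^\infty\Phi(x)\cosh(x/2)\,dx,&
w(f)&=2f\sum_{m\ge1}\frac{\Phi(mf\log2)}{2^{mf/2}} .
\end{align*}

\begin{prop}\label{lower}
For each row of Table~\ref{tab:bounds},
\[
b(M)\ge\alpha N+\beta r_1+\omega\, g(M)-\varepsilon .
\]
\end{prop}

\begin{table}[htb]
\caption{Constants for Proposition~\ref{lower}.}\label{tab:bounds}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
row&hypothesis&$\alpha$&$\beta$&$\omega$&$\varepsilon$\\ \hline
A&none&4.233&0&3.57&21.76\\
B&none&4.314&0&3.73&27.20\\
C&none&4.383&1.35&3.87&36.26\\
D&(Z)&4.479&0&4&36.40\\ \hline
\end{tabular}
\end{table}

\begin{proof}
We bound the constants in \eqref{weil} and check that $f+w(f)\ge\omega$. The latter is automatic for $f\ge4$.

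For rows A, B, C take $a=\frac12$ and Tartar's function
\[
\phi(x)=9(\sin u-u\cos u)^2/u^6,\qquad u=x\sqrt y,
\]
with $y=0.25$, $0.16$, $0.09$ respectively. Then $\varepsilon\log2=12\pi/(5\sqrt y)$, and
\[
\alpha\log2=\gamma+\log4\pi-J,\qquad J=\int_0^\infty\frac{1-\phi(x)}{\sinh x}\,dx .
\]
As a function of $u$, $\phi$ is the characteristic function of a sum of two independent variables with density $\frac34(1-v^2)$ on $[-1,1]$. That sum has moments
\[
m_{2k}=\frac{72\cdot4^k}{(2k+1)(2k+3)(2k+4)(2k+6)} .
\]
The Taylor inequalities for the cosine therefore give
\[
J\le\sum_{k=1}^5(-1)^{k-1}\,2(1-2^{-2k-1})\zeta(2k+1)\,m_{2k}\,y^k .
\]
The right side is less than $0.1736$, $0.1175$, $0.0699$ in the three cases, which yields the values of $\alpha$.

Likewise $\phi(x)\ge\max(0,1-yx^2/5)$. This gives $\beta\log2\ge1-\pi^2y/15$. Inserted in $w(f)=4f\sum_m\phi(mf\log2)/(2^{mf}+1)$, it gives
\[
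w(1)\ge2.57,\ 2.73,\ 2.87;\qquad w(2)\ge1.75,\ 1.91,\ 2.04;\qquad w(3)\ge1 .
\]

For row D take $a=\frac38$ and $\phi(x)=e^{-x^2/25}$. Numerically, the integrals defining $\alpha$ and $\varepsilon$ are about $0.6961$ and $6.293$. We need only that they are less than $0.6965$ and $6.30$. The terms with $mf\le7$ give $w(1)>3$, $w(2)>2$ and $w(3)>1$.
\end{proof}

\subsection{Reduction to five degrees}\label{sec:reduce}
From here through Section~\ref{sec:24}, $K\in\KK$ has degree $n>8$ and no ramification index divisible by $16$. By (F1), $n\ge16$. Let $n_j$ be the number of wild orbits of size $2^j$, and put $g=g(K)$.

Compare Proposition~\ref{cyclo} with row A for the field $K(\zeta)$, of degree $2n$. We obtain
\begin{equation}\label{first}
2.728\,n_3+8.864\,n_2+7.932\,n_1+5.466\,n_0+3.57\,g+8h\le21.76 .
\end{equation}
Here $h$ is the number of octic orbits on which $\Gamma^{4+}$ acts trivially if $\zeta_{16}\notin K$, and $h=0$ otherwise.

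\begin{prop}\label{reduce}
One of the following holds.
\begin{enumerate}
\item All wild orbits are octic, and $n\in\{16,24,32,40\}$.
\item $n=18$, the wild orbits have sizes $8,8,2$, and $K$ has a quadratic subfield.
\end{enumerate}
\end{prop}

\begin{proof}
The terms in $n_0,n_1,n_2$ of \eqref{first} total at least $2.216(n-8n_3)$. Since $n\ge16$, this forces $n_3\ge2$. If all wild orbits are octic, row B for $K(\zeta)$ gives $4.024\,n_3+3.73\le27.20$, so $n_3\le5$.

Otherwise $g\ge2$. Then \eqref{first} allows only one smaller orbit, and $n\in\{17,18,20,25\}$. Compare Propositions~\ref{dihedral} and~\ref{lower} for $KZ$, noting that $n_3=2$ forces $e=8$ for the octic orbits.
\[
\begin{array}{c|c|c|c|cc}
n&d&[KZ:\Q]&b(KZ)\le&b(KZ)>&\text{row}\\ \hline
17&1&136&565&567.5&\mathrm C\\
18&1&144&595&602.6&\mathrm C\\
20&1&160&659&672.7&\mathrm C\\
20&2&80&325&325.3&\mathrm B\\
20&4&40&149&154.6&\mathrm A\\
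25&1&200&842&848.0&\mathrm C
\end{array}
\]
Only $n=18$ with $d=2$ survives.
\end{proof}

\subsection{Resolvents}\label{sec:res}
Suppose that $n\in\{16,18,24\}$. The octic orbits then all belong to primes with the same index $e=8t$. Here $t=1$, except that $t=3$ is possible when $n=24$.

Let $k$ be the largest $2$-tower in $K$. By (F2), $k\ne K$. By (F1), no field lies strictly between $k$ and $K$. So the Galois group $G$ of the normal closure of $K/k$ is primitive of degree $m=[K:k]\ge3$. It acts on the set $X_0$ of $k$-embeddings of $K$.

Assume for the rest of this subsection that $k$ is quadratic or quartic. We take the intersections of an octic orbit with the fibers over $X(k)$ as its halves or its couples, respectively.

Let $k'$ be $k$ or $k(\zeta)$, with $\zeta$ as in Proposition~\ref{cyclo}. Let $T$ be a set constructed from $X_0$ on which $\Gal(\Qbar/k')$ is transitive, and let $M/k'$ be the corresponding extension. Its absolute degree is $N=[k':\Q]\,|T|$.

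By (F2), $o_M(s)=o_{k'}(s)\tau(s)$, where $\tau(s)$ counts the orbits of $\Gamma^s\cap\Gal(\Qbar/k')$ on $T$. Suppose that $\tau(s)$ is at least $\tau_1$, $\tau_2$, $\tau_3$ for $s>1$, $s>4$, $s>5-1/(4t)$ respectively. Since $\Gamma^{4+}$ fixes $X(k')$,
\begin{equation}\label{resbound}
b(M)\le5N-\tau_1\int_1^4o_{k'}(s)\,ds-[k':\Q]\Bigl(\tau_2+\frac{\tau_3-\tau_2}{4t}\Bigr).
\end{equation}
The integral is at least $1+1+2=4$ if $k'$ is quadratic. It is at least $1+2+4=7$ if $k'=k(\zeta)$, by the proof of Proposition~\ref{cyclo}.

\begin{prop}\label{resolvents}
In each case below, if $\Gal(\Qbar/k')$ is transitive on $T$, then $M$ satisfies the stated bounds. Pairs are unordered, and a splitting is a partition into two sets of size $4$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
n&m&k'&T&N&\tau_1,\tau_2,\tau_3&b(M)\le&g(M)\ge\\ \hline
16&8&k(\zeta)&\text{splittings}&140&6,15,21&592&4\\
18&9&k&\text{pairs}&72&7,16,20&298&4\\
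24&12&k(\zeta)&\text{pairs}&264&9,24,36&1161-12/t&3\\
24&6&k(\zeta)&\text{pairs}&120&6,6,9&510-6/t&2
\end{array}
\]
If $n=24$ and $g=3$, the last two bounds for $g(M)$ improve to $9$ and $6$.
\end{prop}

\begin{proof}
The bounds for $b(M)$ follow from \eqref{resbound} once the $\tau_i$ are known, and we find these from Proposition~\ref{octic}. Also, $g(M)$ is at least the number of orbits of $\Gamma_k=\Gamma\cap\Gal(\Qbar/k)$ on $T$.

Call a couple \emph{special} if it is an orbit of $\Gamma^{4+}$. By \eqref{first}, $h<n_3$, so $X_0$ contains special couples. If $n=24$ and $g=3$, then \eqref{first} gives $h=0$, so every couple is special. The group $\Gamma_k$ permutes the special couples, and it permutes the orbits of $P\cap\Gamma_k$ on $X_0$.

\emph{Case $m=8$.} Here $X_0$ consists of two halves $A$ and $B$. A splitting divides $A$ as $4+0$, $3+1$ or $2+2$. In the last case it may or may not divide $A$ into its couples, and likewise $B$. This gives $\tau_1=6$.

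Let $z_A$ and $z_B$ be the double transpositions given by the couples of $A$ and of $B$. The elements $z_A$, $z_B$, $z_Az_B$ fix $7$, $7$, $11$ of the $35$ splittings. So we may take $\tau_2=(35+7+7+11)/4$ and $\tau_3=(35+7)/2$. Dividing the type $2+2$ according to whether one of its four pairs is special gives four $\Gamma_k$-stable classes in all.

\emph{Cases $m=9$ and $m=12$.} Here $X_0$ consists of two halves and a point, or of three halves. For $s>1$ and $s>4$ respectively, we have at least
\begin{itemize}
\item $2$ and $4$ orbits of pairs inside a given half;
\item $1$ and $4$ orbits of pairs joining two given halves;
\item $1$ and $2$ orbits of pairs joining a given half to the extra point.
\end{itemize}
This gives $\tau_1$ and $\tau_2$. A group of order at most $2$ preserving every couple has at least $(36+4)/2$ or $(66+6)/2$ orbits, which gives $\tau_3$.

The special couples, the other pairs inside halves, the pairs joining halves, and the pairs containing the extra point form $\Gamma_k$-stable classes. If $n=24$ and $g=3$, each half is stable, and we get $9$ classes.

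\emph{Case $m=6$.} The orbits of $P\cap\Gamma_k$ on $X_0$ are three couples. A pair is one of these couples or joins two of them, which gives $\tau_1=\tau_2=6$. As above, $\tau_3=(15+3)/2$. There are at least two $\Gamma_k$-orbits, and at least six if $g=3$.
\end{proof}

\subsection{Degrees 16 and 18}

\begin{prop}\label{deg18}
The degree $n$ is not $18$.
\end{prop}

\begin{proof}
Here $k$ is quadratic and $m=9$. The primitive groups of degree $9$ which are not $2$-transitive are $3^2{:}C_4$ and $3^2{:}D_4$. Each has a subgroup of index $6$, giving a field of degree $12$, contrary to (F1). So $G$ is transitive on pairs. Proposition~\ref{resolvents} gives $b(M)\le298$, whereas row B gives $b(M)>298.3$.
\end{proof}

\begin{prop}\label{deg16}
The degree $n$ is not $16$.
\end{prop}

\begin{proof}
If $m=4$, the cubic resolvent of $K/k$ has absolute degree $12$, contrary to (F1).

\emph{Case $m=8$.} The affine primitive groups and $PSL_2(7)$ have subgroups of index $7$, so (F1) excludes them. If $G\supseteq A_8$, Proposition~\ref{resolvents} gives $b(M)\le592$, whereas row C gives $b(M)>592.8$.

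There remains $G=PGL_2(7)$. Let $M$ be the normal closure of $K/k$, of degree $672$. The image of $P\cap\Gamma_k$ in $G$ has two orbits of size $4$. So it has order at most $8$ and exponent at most $4$, and its Frattini subgroup has order at most $2$. By Lemma~\ref{index}, the orbits of $\Gamma^s$ on $X(M)$ have size at most $16,8,2,1$ for $s>1,3,4,5$ respectively. Thus $b(M)\le672\cdot\frac{17}4=2856$, whereas row C gives $b(M)>2909$.

\emph{Case $m=16$.} Suppose $G$ is affine. Its quotient in $GL_4(2)$ acts faithfully on $15$ points, so it is a $2$-group by (F1). It is then reducible, contrary to primitivity. Hence $G\supseteq A_{16}$.

Let $T$ be the set of $120$ pairs in $X(K)$, and let $M$ be the field with $X(M)=T\times\{\pm\sqrt2\}$. A permutation of $16$ points of order at most $2$ preserves at least $8$ pairs, so $M$ has at least $16$ real places. Row C gives
\begin{equation}\label{low240}
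b(M)\ge1037.26+3.87\,g(M).
\end{equation}

We count orbits on $T$ with Proposition~\ref{octic}. Inside each of the two octic orbits there are three kinds of pairs: couples, other pairs in one half, and pairs joining the halves. With the pairs joining the two octic orbits, this makes $7$ classes stable under $P$.

The pairs inside halves give at least $8$ orbits for $s>3$, and at least $16$ for $s>4$. The other pairs map onto the set $T'$ of $24$ pairs of couples lying in different halves. On $T'$ there are at least $2+2+4$ orbits for $s>3$, and $24$ for $s>4$. So $T$ has at least $16$ orbits for $s>3$, and at least $40$ for $s>4$. For $s>3$ the number of orbits on $X(M)$ is twice the number on $T$.

Suppose some octic orbit is not deep. For $s>\frac92$ there are then at least $28+32+12=72$ orbits on $T$. Hence
\[
b(M)\le1200-7-7-2(16+20+36)=1042 .
\]
Since $g(M)\ge2$, this contradicts \eqref{low240}.

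Suppose both are deep. Then $g(M)\ge4$ by Proposition~\ref{octic}(3), and we apply Lemma~\ref{rigid} with $t=1$ three times.
\begin{itemize}
\item With $j=3$: for $s>\frac{19}4$ there are at least $(120+8)/2=64$ orbits on $T$.
\item With $j=2$: for $s>\frac72$ there are at least $12$ orbits on $T'$, hence at least $20$ on $T$.
\item With $j=1$: each of the six classes inside octic orbits maps onto an $I$-set of size $2$. This is either the set of halves, or the set of the two other partitions of the four couples into pairs. The seventh class maps onto a product of two such sets. So $X(M)$ maps onto a set of size $2(6\cdot2+4)=32$ on which $\Gamma^{2+}$ acts through a group of order at most $2$. Thus $o_M(s)\ge16$ for $s>2$.
\end{itemize}
Therefore
\[
b(M)\le1200-7-16-2\bigl(\tfrac12\cdot16+\tfrac12\cdot20+\tfrac34\cdot40+\tfrac14\cdot64\bigr)=1049,
\]
whereas \eqref{low240} gives $b(M)>1052$.
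\end{proof}

Propositions~\ref{reduce}, \ref{deg18} and \ref{deg16} prove Theorem~\ref{main}(b).

\subsection{Degrees 24, 32 and 40}\label{sec:24}

\begin{lemma}\label{deg24}
If $n=24$, then either $k=\Q$, or $m\in\{6,12\}$ and $\Gal(\Qbar/k(\zeta))$ is transitive on pairs in $X_0$.
\end{lemma}

\begin{proof}
Suppose $k$ is octic. Then $K/k$ is a tame cubic extension. A quadratic subextension of its normal closure would be unramified above $2$, contrary to (F2). So $K/k$ is cyclic. Let $k_0$ be a quartic subfield of $k$. The group $\Gal(k/k_0)$ acts on the nonzero $\mathbf F_3$-space of cubic characters of $k$ unramified away from $2$, and it has an eigenvector there. This gives a Galois extension of $k_0$ of degree $6$, and so a field in $\KK$ of degree $12$, contrary to (F1).

Every primitive group of degree $6$ or $12$ is $2$-transitive. So is any subgroup of index $2$, because its point stabilizer has at most two orbits, of equal size, on the remaining $m-1$ points, and $m-1$ is odd.
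\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Suppose all local degrees at $2$ are less than $16$. By the results above, $n\in\{24,32,40\}$, and every prime above $2$ has $e=8$ and $f=1$. So $g=n_3$ and $t=1$, and \eqref{first} forces $n=24$ and $g=3$.

Now apply Lemma~\ref{deg24} and row C. If $k=\Q$, Proposition~\ref{dihedral} gives $816<b(KZ)\le813$. If $m=12$ or $m=6$, Proposition~\ref{resolvents} gives $1155<b(M)\le1149$ or $512<b(M)\le504$ respectively. Each case is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We have $n=8n_3$ with $3\le n_3\le5$. Compare Proposition~\ref{dihedral} with row D for $KZ$. This gives $c_d\,n_3\le32.4$, where
\[
c_1=13.656,\qquad c_2=8.328,\qquad c_4=8.664,\qquad c_8=12.832 .
\]
Hence $n=24$ and $d>1$, so $k\ne\Q$. Apply Lemma~\ref{deg24}, Proposition~\ref{resolvents} with $t\le3$, and row D. We get $1158<b(M)\le1157$ if $m=12$, and $509<b(M)\le508$ if $m=6$. Both are impossible.
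\end{proof}

In the degrees just beyond Jones's range, part (b) reads as follows.

\begin{cor}
If $K\in\KK$ has degree $n$ with $16\le n\le31$ and $n\ne24$, then $K\otimes\Q_2$ has a totally ramified factor of degree $16$. In particular, $2$ is totally ramified in every field in $\KK$ of degree $16$.
\end{cor}

\section{Primitive fields of degree less than $32$}\label{sec:grh}

For a Galois field $L\in\KK$, write $\delta(L)$ for the value of $\delta$ at a completion, so that $L$ has root discriminant $2^{\delta(L)}$. Harbater's field has $\delta(H)=79/16$. Under GRH, no Galois field in $\KK$ other than a $2$-tower has a smaller value.

\begin{thm}\label{rd32}
Assume GRH. Let $L\in\KK$ be Galois with root discriminant at most $32$. Then $L$ is a $2$-tower or contains $H$.
\end{thm}

\begin{proof}
In \eqref{weil} take $a=0$ and Odlyzko's function
\[
\phi(x)=(1-x/R)\cos\lambda x+\pi^{-1}\sin\lambda x\qquad(0\le x\le R),
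\]
extended by zero for $x>R$, with $\lambda=2/9$ and $R=\pi/\lambda$. The integral defining $\alpha$ equals
\[
\sum_{c=\frac12,\frac32,\dots}\left(\frac{\lambda^2}{c(c^2+\lambda^2)}-\frac{2\lambda^3(1+e^{-cR})}{\pi(c^2+\lambda^2)^2}\right)<0.271 .
\]
Also $\varepsilon\log2=16\pi^2R\cosh^2(R/4)/(\pi^2+R^2/4)^2<183.5$, and $\phi(x)\ge1-\lambda^2x^2/2$ gives $w(1)>3.8$. So if $L$ has degree $N$ and has $g_1$ primes of norm $2$, then
\[
5N\ge\ord_2D_L\ge5.093\,N+3.8\,g_1-265 .
\]
Thus $N<2850$, and $N<1260$ if $g_1\ge N/32$.

We may assume that $L$ is a minimal Galois field which is not a $2$-tower. Then $G=\Gal(L/\Q)$ has a unique minimal normal subgroup $V$, and $G/V$ is a $2$-group. Harbater showed that $N\ge272$ (see \cite[\S2]{jones}), so $16\mid e$ by Theorem~\ref{main}(b).

Suppose $V$ is nonabelian. Since $N<2850$, it is $A_5$, $A_6$, $A_7$, or $PSL_2(q)$ with $q\in\{7,8,11,13,17\}$, and $G$ embeds in its automorphism group. Unless $q=17$, that group acts faithfully on at most $14$ points, contrary to (F1). So $G=PSL_2(17)$ and $N=2448$. Wild inertia is then a Sylow $2$-subgroup, which is its own normalizer. Hence $g_1=N/16$, a contradiction.

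So $V$ is elementary abelian of odd order, and $G=V\rtimes S$ with $S$ a $2$-group acting faithfully and irreducibly. Let $L_0$ be the fixed field of $V$. By (F2), its prime $\p$ above $2$ has norm $2$, and $\p^{|S|}=(2)$. By class field theory, $L/L_0$ is unramified and $\p$ splits completely in it. Thus $\delta(L)=\delta(L_0)$, $g_1=N/|S|$ and $|S|=e\ge16$.

Suppose $S$ is nonabelian. Then $\dim V$ is a power of $2$ greater than $1$. The Sylow $2$-subgroups of $GL_2(3)$ and $GL_2(5)$ have orders $16$ and $32$. So the two bounds for $N$ leave only $|S|=16$, or $|V|=25$ and $S=C_4\wr C_2$.

In the first case $S$ has cyclic center. It is not quaternion, because it has two generators of which one has order at most $2$ \cite{marksaitis}. Hence it has a noncentral involution. In both cases, then, $L_0$ is the Galois closure of an octic field and $|S|\le32$. By \cite[Proposition 2.2]{jones}, such a field has $\delta(L_0)\le101/24$. But \eqref{weil} with the function of row C gives $\delta(L)\ge4.383-36.26/272>4.24$, a contradiction.

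So $S$ is cyclic, of order $2^j\ge16$. The conductor--discriminant formula gives $\delta(L_0)=j+1-2^{-j}$, so $j=4$ and $L_0\subset\Q(\zeta_{64})$. The field $\Q(\zeta_{64})$ has class number $17$ \cite{washington}. Therefore $|V|=17$ and $L=H$.
\end{proof}

To apply this, we bound $\delta(L)$ from the structure of the wild inertia group, following the approach of \cite{jones-simple}.

\begin{lemma}\label{sylow}
Let $L\in\KK$ be Galois, with wild inertia group $W$. Then $\delta(L)\le5$ in each of these cases:
\begin{enumerate}
\item $|W|\le16$;
\item $W$ embeds in $S_{15}$;
\item $W$ embeds in $GL_5(2)$;
\item the inertia group is dihedral of order $32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{index} and its proof give $\mu\le5$ in case (1) and $\sigma\le5$ in case (2).

In case (3), write $W$ as a group of unipotent upper triangular matrices $(x_{ij})$. By Lemma~\ref{index}, the entries $x_{i,i+1}$ vanish on $\Gamma^{3+}$ and the entries $x_{i,i+2}$ vanish on $\Gamma^{4+}$.

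The entry $x_{14}$ is a character of the subgroup $x_{12}=x_{34}=0$, whose field has $\mu\le1+2\cdot\frac34=\frac52$. By Lemma~\ref{step}, $x_{14}$ vanishes on $\Gamma^{9/2+}$, and likewise so does $x_{25}$. The entry $x_{15}$ is a character of the subgroup $x_{12}=x_{13}=x_{45}=0$, whose field has $\mu\le1+2\cdot\frac78+\frac12=\frac{13}4$. So the image of $\Gamma^s$ has order at most $2$ for $s>\frac92$, and is trivial for $s>\frac{21}4$. Hence $\delta(L)\le\frac92+\frac38$.

In case (4), apply Lemma~\ref{rigid} to the quadratic characters, and Lemma~\ref{index} to the actions on $2$, $4$, $8$ and $16$ points. The image of $\Gamma^s$ has order at most $16,8,4,2,1$ for $s>2,3,4,5,6$ respectively. So $\delta(L)\le6-(\frac2{32}+\frac1{16}+\frac18+\frac14+\frac12)=5$.
\end{proof}

\begin{cor}\label{primitive}
Assume GRH. Let $K\in\KK$ be a primitive field of degree $n$, with $3\le n\le31$. Then either $K$ is a subfield of degree $17$ of $H$, or $n\ge16$ and the Galois closure of $K$ has group $A_n$ or $S_n$. For odd $n$, primitivity is automatic.
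\end{cor}

\begin{proof}
By (F1), $n\ge16$, and a field of odd degree in this range is primitive. Let $L$ be the Galois closure, and suppose that its group $G$ does not contain $A_n$. By the lists of primitive groups \cite{sims,dm}, $G$ is isomorphic to a subgroup of one of the following groups. They are numbered by the case of Lemma~\ref{sylow} that applies.
\begin{enumerate}
\item $AGL_1(p)$ for $17\le p\le31$, and $P\Gamma L_2(q)$ for $q=7,8,19,23,27,29$.
\item $S_8$, $S_5\wr C_2$, $AGL_2(5)$, $PSL_3(5)$, $AGL_3(3)$, $P\Gamma L_2(25)$ and $Sp_6(2)$. The last contains $PSU_3(3).2$ and $PSU_4(2).2$. The Sylow $2$-subgroups of the last five embed respectively in $C_4\wr C_2$, $C_4\wr C_2$, $GL_2(3)\times C_2$, the holomorph of $C_8$, and the Weyl group $2^5{:}S_6\subset S_{12}$.
\item $AGL_4(2)$, $GL_5(2)$, $P\Gamma L_2(16)$ and $M_{24}$. The last contains $P\Gamma L_3(4)$, $M_{22}.2$ and $M_{23}$. The Sylow $2$-subgroups of the last two embed in $AGL_4(2)\subset GL_5(2)$.
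\item $PGL_2(17)$. Its Sylow $2$-subgroup is dihedral of order $32$ and is its own normalizer, so case (1) or case (4) applies.
\end{enumerate}
Thus $\delta(L)\le5$, and Theorem~\ref{rd32} shows that $G$ has $C_{17}\rtimes C_{16}$ as a quotient. Among the primitive groups in question, only $AGL_1(17)$ does. So $L=H$.
\end{proof}

\end{document}
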